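\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HK}{\mathrm{HK}}
\newcommand{\sphere}{\mathbb{S}^3}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\hopf}{\mathbf{h}}
\newcommand{\knot}{\mathbf{k}}
\newcommand{\link}{\mathbf{l}}

\title{Annulus diagrams via linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Motto and Lee--Lee found infinite families of genus two handlebody-knots that share an exterior, and Wang proved that the annulus diagram tells their members apart. This note computes the annulus diagrams of these families, and of Wang's variant, by elementary means. Homological arguments replace the classification theorems and the Dehn surgery theory in the original proof, and the slope $\frac43$ underlying the second Lee--Lee family is found by factoring $12$.
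\end{abstract}

\maketitle

\section{Introduction}

A \emph{handlebody-knot} $(\sphere,\HK)$ is, in this note, a genus two handlebody in the oriented $3$-sphere, considered up to ambient isotopy. A classical knot can be recovered from its exterior \cite{GL89}, but a handlebody-knot in general cannot. By twisting the entries $6_1$, $5_1$ and $5_2$ of the table \cite{IKMS}, Motto \cite{Mo} and Lee--Lee \cite{LL} obtained three infinite families, each consisting of inequivalent handlebody-knots with one exterior. Wang \cite{W} added a fourth family and treated all four with one invariant, the \emph{annulus diagram}. It records the characteristic annuli of the exterior and their position relative to the handlebody. His main result is the computation of these diagrams \cite[Theorems 3.2, 3.3, 3.5, 3.6]{W}.

That computation has three substantial ingredients. The characteristic annuli of $5_1$ and $6_1$ come from the classification in \cite{W24}, which builds on that of Koda--Ozawa \cite{KO}. The type of the characteristic annulus in the second Lee--Lee family is determined with the Gordon--Luecke theorem on non-integral toroidal surgery \cite{GL04} and results of Eudave-Mu\~noz, Boyer--Zhang and Przytycki. Its slope is found by deforming $5_2$, through a sequence of pictures, into a $(4,3)$-torus knot with an arc attached. The second Lee--Lee family has since been revisited by Koda--Ozawa--Wang \cite{KOW24,KOW25}, using Eudave-Mu\~noz tangles, and by Ozawa--Wang \cite{OW}, using a classification of rectangles and annuli in tangle exteriors.

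Here we obtain the four diagrams, with all their labels (Theorems \ref{thm:motto}, \ref{thm:LLone}, \ref{thm:variant} and \ref{thm:LLtwo}), without these ingredients. The first is replaced by the Mayer--Vietoris sequence (Lemma \ref{lem:hopf}), and the second by the fact that a torus knot group has a non-trivial center (Lemma \ref{lem:type}). The third is replaced by an identity $pq=4k$ between the slope $\frac pq$ and a linking number $k$ (Lemma \ref{lem:slope}).

Several ideas are kept from \cite{W}: the $I$-bundle over a punctured Klein bottle, the use of divisibility by two to exclude type $3$-$2$ii, and the tracking of slopes under twisting. The idea of using the boundary link of a non-separating annulus is due to Lee--Lee \cite{LL}. The families are defined by pictures, so any proof starts from some features of those pictures. The ones we use are quoted in Sec.~\ref{subsec:families}. The general lemmas are proved in Sec.~\ref{sec:diagram} and applied in Sec.~\ref{subsec:computation}.

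\section{Annulus diagram}\label{sec:diagram}

All spaces and maps are piecewise linear. We write $N(\cdot)$ for a regular neighborhood, $E(X)$ for the exterior of $X$ in $\sphere$, and $E=E(\HK)$. The annulus diagram is defined when $E$ is $\partial$-irreducible and contains no incompressible torus, and we assume this throughout, as \cite{W} does. In $E$, and in any knot exterior, an incompressible annulus is essential unless it is boundary-parallel.

Let $V\subset\sphere$ be a solid torus with core $v$, meridian $\mu$ and preferred longitude $\lambda$. An essential simple loop $c\subset\partial V$ homologous to $p\mu+q\lambda$ has \emph{slope} $\frac pq$ on $V$. If $c'\subset \partial V$ is a parallel copy of $c$, then
\begin{equation}\label{eq:slope}
\lk(c,v)=p,\qquad \lk(c,c')=pq .
\end{equation}

\subsection{Characteristic diagram}
Cut $E$ along a union $S$ of disjoint essential annuli. A resulting piece $X$ is \emph{fibered} if it is a Seifert manifold with $X\cap\partial E$ a union of fibers, or an $I$-bundle with $X\cap \partial E$ the associated $\partial I$-bundle. It is \emph{simple} if each essential annulus of $E$ lying in $X$ is parallel to a component of the frontier of $X$.

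By Johannson's theory \cite{Jo}, there is exactly one $S$, up to isotopy, such that all pieces are fibered or simple and no component of $S$ can be deleted without losing this property. This $S$ is the \emph{characteristic surface}. The \emph{characteristic diagram} is its dual graph, with solid nodes for the fibered pieces and hollow nodes for the others. Three graphs occur below:
\begin{itemize}
\item the \emph{circle}: a hollow node with a loop;
\item the \emph{stick}: two solid nodes joined by an edge;
\item the \emph{circle-stick}: a hollow node with a loop and with an edge to a solid node.
\end{itemize}

\subsection{Labels}
The \emph{annulus diagram} is the characteristic diagram with each edge labeled by the type of its annulus $A$. We need only the definitions of the following types, and not the classification theorem of \cite{KO}.

If exactly one component of $\partial A$ bounds a disk in $\HK$, the label is $\hopf_1$ when the disk is non-separating and $\hopf_2$ when it is separating (types $2$-$1$ and $2$-$2$). Now suppose that neither component bounds a disk in $\HK$.

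If a disk cuts $\HK$ into two solid tori, each carrying one component of $\partial A$, the label is $\link(r,s)$, where $(r,s)$ is the unordered pair of slopes of these components (type $3$-$3$).

If the components of $\partial A$ are parallel and miss a non-separating disk $D\subset\HK$, let $W$ be the solid torus obtained by cutting $\HK$ along $D$. The label is $\knot_1(r)$ if $A$ is essential in $E(W)$, and $\knot_2(r)$ otherwise (types $3$-$2$i and $3$-$2$ii). Here $r$ is the slope of the core of $A$ on the solid torus that $A$ cuts off from $E$.

In the last two cases the disk is unique up to isotopy, so the labels are well defined; see \cite[Sec.~2.2]{W}.

\subsection{Exteriors with a type $2$ annulus}
We begin with a standard observation.

\begin{lemma}\label{lem:torus}
If a $3$-manifold $Y\subset E$ is bounded by a torus and contains a loop that is non-contractible in $E$, then $Y$ is a solid torus.
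\end{lemma}
\begin{proof}
Push $Y$ into the interior of $E$, and take a compressing disk $D\subset E$ of $\partial Y$. If $D$ lay outside $Y$, then $Y\cup N(D)$ would be bounded by a sphere, and so would be a ball in $E$ containing the loop. Hence $D\subset Y$, and $D$ cuts $Y$ into a ball.
\end{proof}

The next statement is the part of \cite[Theorem 1.4]{W24} that the families require. We prove it directly.

\begin{lemma}\label{lem:hopf}
Let a disk $D$ cut $\HK$ into solid tori $V_1,V_2$, and let $A\subset E$ be an annulus with $\partial A=l\cup m$, where $l$ is a longitude of $V_1$.
\begin{enumerate}
\item[(i)] If $m$ is a meridian of $V_2$, then $A$ is the characteristic surface, and the characteristic diagram is the circle.
\item[(ii)] Suppose $m=\partial D$, and $M\subset E$ is a M\"obius band disjoint from $A$ whose boundary has non-zero slope on $V_2$. Let $A_M$ be the frontier of $N(M)$. Then $A\cup A_M$ is the characteristic surface, and the characteristic diagram is the circle-stick, with $A$ as the loop.
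\end{enumerate}
\end{lemma}

\begin{proof}
The annuli $A$ and $A_M$ are incompressible because $E$ is $\partial$-irreducible. Neither is boundary-parallel, since $A$ is non-separating and $A_M$ winds twice around the solid torus $N(M)$. So both are essential, and $N(M)$ is a fibered piece.

Let $X$ be the closure of $E-N(A)$ in case (i), and of $E-N(A\cup M)$ in case (ii). Then $X\cap\partial E$ is a four-holed sphere in (i) and two pairs of pants in (ii). In both cases $\partial X$ is a connected surface of genus two. The Mayer--Vietoris sequence of $\sphere$ gives, with any coefficients,
\begin{equation}\label{eq:MV}
H_1(\partial X)\xrightarrow{\ \cong\ }H_1(X)\oplus H_1(E(X)).
\end{equation}
Call a loop in $\partial X$ \emph{null} if it is null-homologous in $E(X)$. The copies of $l$ and $m$ in $\partial X$ are null, because $E(X)$ contains $\HK\cup N(A)$ and $m$ bounds a disk in $\HK$.

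\smallskip
\textbf{$X$ is simple.} Let $B\subset X$ be an essential annulus of $E$ missing the frontier. Orient its boundary loops $b_1,b_2$ so that they are homologous in $B$.

In (i) both loops are null, since the homology of a four-holed sphere is generated by its boundary. In (ii) each $b_i$ lies in a pair of pants, so it is a copy of $l$, $m$ or $\partial M$. Here $l$ and $m$ are null-homologous in $E$, whereas $\partial M$ has non-zero linking number with the core of $V_2$. Thus either both $b_i$ are null, or both are parallel in $\partial X$ to the core of $A_M$.

If both are null, then they are homologous in $\partial X$ by \eqref{eq:MV}. Disjoint homologous essential loops on a genus two surface are parallel. So in all cases $b_1,b_2$ cobound an annulus $B'\subset\partial X$. By Lemma \ref{lem:torus}, $B\cup B'$ bounds a solid torus $Y\subset X$.

We claim that $b_1$ winds once around $Y$. If $b_1$ is null, then it is null-homologous in $E(Y)\supset E(X)$, so it is the preferred longitude of $Y$. Otherwise, move $B'$ onto $A_M$ by an isotopy of $X$. Then $Y\cup N(M)$ is a solid torus by Lemma \ref{lem:torus}. Its group is $\langle y,z\mid y^j=z^2\rangle$, where $j$ is the winding number. This group maps onto $\mathbb Z/j*\mathbb Z/2$, so it is cyclic only if $|j|=1$.

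Hence $B$ is parallel to $B'$. As $B$ is essential, $B'$ is not contained in $\partial E$. So $B'$ contains a component of the frontier, and $B$ is parallel to that component.

\smallskip
\textbf{$X$ is not fibered.} It is not a Seifert manifold, since $\partial X$ has genus two. Suppose it is an $I$-bundle. In (i), the cores of the two frontier annuli together bound the zero section. They are also null, so by \eqref{eq:MV} their sum vanishes in $H_1(\partial X;\mathbb Z/2)$. This is impossible, as their union does not separate $\partial X$. In (ii), the $\partial I$-bundle is disconnected, so each frontier annulus joins the two pairs of pants. But $A_M$ does not.

\smallskip
\textbf{No annulus can be deleted.} Deleting one of the annuli, say $F$, produces a piece with genus two boundary that contains $X$ and $F$. This piece is not simple: in (i) it has no frontier, and in (ii) the annuli $A$ and $A_M$ are not parallel. It is not a Seifert manifold. Nor is it an $I$-bundle, for an essential annulus in an $I$-bundle is isotopic to a union of fibers \cite[Proposition 5.6]{Jo}, and cutting along $F$ would make $X$ an $I$-bundle.
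\end{proof}

\subsection{Exteriors with an annulus crossing a M\"obius band}
Suppose an annulus $A\subset E$ and a M\"obius band $M\subset E$ meet transversally in a single arc, essential in both. Orient the core $a$ of $A$ and the components $l_1,l_2$ of $\partial A$ in parallel, and set
\[
k=\lk(l_1,l_2)=\lk(a,l_1)=\lk(a,l_2).
\]
The neighborhood $U=N(A\cup M)\subset E$ is the twisted $I$-bundle over a once-punctured Klein bottle $K$, which we identify with the zero section. The frontier of $U$ is an annulus $C$ with core $c=\partial K$, and $T=U\cap\partial E$ is a twice-punctured torus that doubly covers $K$. The loop $a$ cuts $K$ into a pair of pants, and $l_1\cup l_2$ cuts $T$ into two copies of it. So, with $c$ suitably oriented and $c'$ a component of $\partial C$ oriented in parallel,
\begin{equation}\label{eq:klein}
[c]=2[a]\ \text{ in }H_1(K),\qquad [c']=[l_1]+[l_2]\ \text{ in }H_1(T).
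\end{equation}
Let $V$ be the closure of $E-U$.

\begin{lemma}\label{lem:slope}
The piece $V$ is a solid torus, $C$ is the characteristic surface, and the characteristic diagram is the stick. If $c$ has slope $\frac pq$ on $V$, in lowest terms with $q\geq 0$, then
\[
q\geq 2,\qquad p\text{ is even},\qquad pq=4k .
\]
\end{lemma}

\begin{proof}
The annulus $C$ is incompressible in $U$. It is also incompressible in $V$, since a compressing disk would cap off $K$ to a Klein bottle in $\sphere$. Hence the complement of $T$ in $\partial E$, which has Euler characteristic zero, has no disk component and is an annulus. By Lemma \ref{lem:torus}, $V$ is a solid torus.

We have $q\neq0$ by incompressibility. Also $q\neq 1$, for otherwise $E$ would be homeomorphic to the handlebody $U$. So $C$ is essential, and both $U$ and $V$ are fibered pieces. The whole of $E$ is not simple, as it contains $C$. It is not fibered either: its boundary is connected of genus two, and $\sphere$ contains no closed one-sided surface. Thus $C$ is the characteristic surface.

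Let $v$ be the core of $V$. Since $K$, $T$ and $v$ are pairwise disjoint, \eqref{eq:slope} and \eqref{eq:klein} give
\[
p=\lk(c,v)=2\lk(a,v),\qquad
pq=\lk(c,c')=2\lk(a,l_1)+2\lk(a,l_2)=4k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:type}
If the core of $V$ is a trivial knot or a torus knot, then $C$ has the label $\knot_1(\frac pq)$.
\end{lemma}

\begin{proof}
The surface $T$ cuts $E(V)$ into $U$ and $\HK$, and it is $\pi_1$-injective in $U$. If it were incompressible in $\HK$, then $\pi_1(E(V))$ would be an amalgam of two free groups of rank two over a free group of rank three. The amalgamated subgroup would be proper in both factors, so it would contain the center \cite[Corollary 4.5]{MKS}, and the center would be trivial. But the group of a trivial knot or a torus knot has a non-trivial center.

Hence some essential disk $D\subset \HK$ misses the annulus $V\cap\HK$. We may take $D$ to be non-separating: if it separates, replace it by a meridian disk of the side that misses this annulus. Since $q\geq2$, we have $\lk(c,c')=pq\neq 0$. Therefore the components of $\partial C$ bound no disks in $\HK$, and $C$ is incompressible in $E(W)$, where $W$ is $\HK$ cut along $D$.

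The annulus $C$ cuts $E(W)$ into $V$ and $U\cup N(D)$. The class $[c]$ is divisible by $q$ in the homology of the first part, and by $2$ in that of the second, by \eqref{eq:klein}. So neither part is a product $C\times I$, and $C$ is essential in $E(W)$.
\end{proof}

\begin{remark}
By \cite[Lemma 2.3]{W}, the hypothesis on the core of $V$ can be dropped. That generality is what calls for Dehn surgery theory, and the families below do not need it.
\end{remark}

\section{Annulus diagrams of the four families}

\subsection{The families}\label{subsec:families}
A \emph{twisting} disk or annulus $\mathcal F\subset\sphere$ has its boundary on $\partial\HK$, and its interior meets $\HK$ in disks. Cutting along $\mathcal F$ and regluing after $n$ full turns defines an embedding $T_n\colon E\to\sphere$ whose image is the exterior of the $n$-th member of a family. Being a homeomorphism of exteriors, $T_n$ preserves the characteristic surface and the characteristic diagram. Only the labels can change.

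In the first three families, $\HK=V_1\cup N(D)\cup V_2$ for a separating disk $D$ and solid tori $V_1,V_2$. The surface $\mathcal F$ meets $E(V_1\cup V_2)$ in an annulus with boundary loops $d_i\subset\partial V_i$. If $t$ is the twist of $E(V_1\cup V_2)$ along this annulus, then $T_n$ is the restriction of $t^n$, and the new handlebody is
\[
V_1\cup t^n(N(D))\cup V_2 .
\]
On $\partial V_1$ and $\partial V_2$, the map $t$ acts by Dehn twists along $d_1$ and $d_2$, in opposite senses. Let $\mu_i,\lambda_i$ be the meridian and preferred longitude of $V_i$.

The descriptions below concern only the position of curves and surfaces in the defining pictures. We take them from the sources indicated and do not redraw the pictures. The sign of $n$ is that of \cite{W}.

\subsubsection*{Motto's family $\mathbf M_n$}
See \cite[Figs.~2.1, 3.2, 3.7]{W}. The exterior of $6_1$ contains an annulus $A$ and a M\"obius band $M$ as in Lemma \ref{lem:hopf}(ii), with $V_2$ unknotted and $[\partial M]=2\mu_2+\lambda_2$. The twisting annulus misses $A$ and has $[d_2]=\lambda_2$, so that $t^n(\mu_2)=\mu_2-n\lambda_2$.

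\subsubsection*{The first Lee--Lee family $\mathbf L^\circ_n$ and Wang's variant $\mathbf L^\odot_n$}
See \cite[Figs.~2.1, 3.4, 3.5, 3.7]{W}. The exterior of $5_1$ contains an annulus $A$ as in Lemma \ref{lem:hopf}(i), with $[l]=\lambda_1$ and $[m]=\mu_2$. The twisting disk for $\mathbf L^\circ_n$ has $[d_1]=\mu_1$ and $[d_2]=\lambda_2$. The twisting annulus for $\mathbf L^\odot_n$ has $[d_i]=\mu_i+\lambda_i$. In both cases
\begin{equation}\label{eq:twist}
[t^n(l)]=\lambda_1+n[d_1],\qquad [t^n(m)]=\mu_2+n[d_2].
\end{equation}

\subsubsection*{The second Lee--Lee family $\mathbf L^-_n$}
This family arises from $5_2$ and a twisting disk $\mathcal D$, with the following features.
\begin{enumerate}
\item[(a)] An annulus $A$ and a M\"obius band $M$ in $E(5_2)$ cross in one arc, essential in both \cite[Fig.~2.3]{W}.
\item[(b)] The components of $\partial A$ have linking number $3$. This is the boundary slope of $A$ in \cite{W23}, where $5_2$ appears, up to mirror image, as $\mathcal T_{3,3}$.
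\item[(c)] The loop $\partial\mathcal D$ and the core of the solid torus complementary to $N(A\cup M)$ in $E(5_2)$ form a $(2,\pm4)$-torus link \cite[Fig.~3.7(e)]{W}.
\end{enumerate}
The sign in (b) fixes which of the two mirror images is called $5_2$. For the other one, $\frac43$ is replaced by $-\frac43$ below.

\subsection{Computation}\label{subsec:computation}

\begin{theorem}\label{thm:motto}
For every $n\in\mathbb Z$, the annulus diagram of $(\sphere,\mathbf M_n)$ is the circle-stick, with the loop labeled $\hopf_2$ and the other edge labeled $\knot_2(\frac{1-2n}{2})$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:hopf}(ii), it remains to label $T_n(A)$ and $T_n(A_M)$. The boundary of $T_n(A)$ consists of a longitude of $V_1$ and the boundary of the separating disk $t^n(D)$, so its label is $\hopf_2$.

The boundary loops of $T_n(A_M)$ represent $2\mu_2+(1-2n)\lambda_2$, so they bound no disks in $\mathbf M_n$. They miss a meridian disk of $V_1$. Cutting $\mathbf M_n$ along this disk leaves a solid torus isotopic to the unknotted $V_2$, whose exterior has no essential annulus. The label is therefore $\knot_2(r)$ for some $r$. The annulus winds twice around $T_n(N(M))$, so $r=\frac p2$. Computing the linking number of its boundary loops by \eqref{eq:slope}, once on $T_n(N(M))$ and once on $V_2$, gives $2p=2(1-2n)$.
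\end{proof}

\begin{remark}
We have measured the slope as in the definition in \cite[Sec.~2.2]{W}. The proof of \cite[Theorem 3.2]{W} reports its reciprocal $\frac{2}{1-2n}$, which is the slope on $V_2$ found above.
\end{remark}

\begin{theorem}\label{thm:LLone}
The annulus diagram of $(\sphere,\mathbf L^\circ_n)$ is the circle. Its label is $\link(n,\frac1n)$ if $n\neq0$, and $\hopf_1$ if $n=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:hopf}(i), the diagram is the circle and its annulus is $T_n(A)$. The disk $t^n(D)$ separates the two boundary loops, which by \eqref{eq:twist} have slopes $n$ on $V_1$ and $\frac1n$ on $V_2$. Such a loop bounds a disk in the handlebody exactly when its slope is $\infty$, and that disk is non-separating.
\end{proof}

\begin{theorem}\label{thm:variant}
The annulus diagram of $(\sphere,\mathbf L^\odot_n)$ is the circle. Its label is $\link(\frac{n}{n+1},\frac{n+1}{n})$ if $n\neq0,-1$, and $\hopf_1$ otherwise.
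\end{theorem}

\begin{proof}
The preceding proof applies, with \eqref{eq:twist} now giving $n\mu_1+(n+1)\lambda_1$ and $(n+1)\mu_2+n\lambda_2$.
\end{proof}

\begin{remark}
The statement in \cite[Theorem 3.5]{W} includes $n=-1$, where the slope pair $(\infty,0)$ is to be read as $\hopf_1$. Note also that the indices $n$ and $-1-n$ give the same diagram.
\end{remark}

\begin{theorem}\label{thm:LLtwo}
For every $n\in\mathbb Z$, the annulus diagram of $(\sphere,\mathbf L^-_n)$ is the stick labeled $\knot_1(\frac43+4n)$.
\end{theorem}

\begin{proof}
By (a) and (b), Lemma \ref{lem:slope} applies to $5_2$ with $k=3$. So the diagram is the stick, and $pq=12$. Since $p$ is even, $q$ is odd, and since $q\geq2$, we get $q=3$ and $p=4$.

Let $d$ be the unknot $\partial\mathcal D$, pushed slightly into the handlebody. Then $T_n$ is the restriction of the $n$-fold meridional twist of the solid torus $E(d)$. This twist adds $n\lk(x,d)\lk(y,d)$ to the linking number of disjoint loops $x,y$. By (c), we may orient $d$ so that $\lk(v,d)=2$, where $v$ is the core of $V$. Then $\lk(c,d)=6$, and
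\[
\lk\big(T_n(c),T_n(v)\big)=4+12n .
\]
As $T_n(c)$ still winds three times around $T_n(V)$, its slope is $\frac43+4n$.

By (c) again, $v$ can be isotoped in $E(d)$ into the unknotted torus $\partial E(d)$. The same then holds for $T_n(v)$, which is therefore a trivial knot or a torus knot. Lemma \ref{lem:type}, applied to $T_n(A)$ and $T_n(M)$, gives the label.
\end{proof}

Comparing labels yields the following.

\begin{corollary}
In each of the families $\{\mathbf M_n\}_{n\in\mathbb Z}$, $\{\mathbf L^\circ_n\}_{n\in\mathbb Z}$, $\{\mathbf L^-_n\}_{n\in\mathbb Z}$ and $\{\mathbf L^\odot_n\}_{n\geq0}$, the members have homeomorphic exteriors and pairwise distinct annulus diagrams. In particular, they are pairwise inequivalent.
\end{corollary}

\end{document}
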